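# Area Law and Entanglement Transitions in a Fermionic Chain with Monitored Losses: Rigorous Results

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of finite systems indicate that a Kitaev chain with monitored particle losses undergoes a measurement-induced entanglement transition. Here we treat this quantum-jump dynamics analytically, with Born-rule weights and without replicas or post-selection. For a uniform loss rate $\gamma$ and pairing $\eta$, we prove an area law whenever $\gamma\ge16\eta$, and at every $\gamma>0$ once the onsite potential is large enough. For all positive loss rates, we prove that the trajectories have a unique steady-state distribution in the thermodynamic limit, which is continuous in the couplings and never has volume-law entanglement. We then prove that transitions occur. If even and odd sites lose particles at different rates, the same Hamiltonian has a second, topological area-law phase, and the correlation length diverges on every path between the two phases. If a quasiparticle loss channel is added instead, lowering $\gamma$ takes the entropy from an area law to unbounded growth with subsystem size. The precise scaling at weak uniform loss remains open.

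## I. Introduction

Monitoring a many-body system can change how its entanglement scales with size. The resulting measurement-induced phase transitions (MIPTs) [1,2] are properties of individual quantum trajectories and leave the average state unaffected. They are hard to establish, because one must average a nonlinear function of the state with weights that also depend on the state.

Free fermions are the best understood case. The quasiparticle picture suggests that monitoring destroys the volume law [3], and purification has been proved for nonlocal random Gaussian circuits [4]. Replica field theory predicts an area law in one dimension when charge is conserved [5], and a stable entangled phase for generic Majorana chains [6]. It has since been extended to monitored loss and gain without pairing [7,8], to the Ising chain with density jumps [9], and to $s$-wave superconductors [10]. Transitions between distinct area-law phases appear in projective Majorana circuits, which map to classical loop models [11], and in simulations of more general protocols [12,13].

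Soares, Le Gal and Schirò [14] combined pairing with monitored particle losses. From simulations of up to 256 sites they reported a transition from logarithmic to area-law entanglement. At finite pairing, their analytical comparison is the no-click trajectory [15], whose probability is exponentially small. To our knowledge, neither the area law, nor the absence of a volume law, nor any transition has been proved for the Born ensemble of such a chain.

In this work we prove the first two statements for the model of Ref. [14]. We prove the third for the same Hamiltonian once the loss rates are staggered, and also when a second linear jump operator is added.

Sec. II defines the model. Sec. III proves the area law, and Sec. IV constructs the steady state of the infinite chain. Sec. V establishes the transitions. Sec. VI compares with earlier work, and Sec. VII concludes. The Appendices contain the longer estimates.

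## II. Model and Monitoring Protocol

We consider spinless fermions on a ring of even length $L$,

$$
\mathcal H=-\sum_n\left(Jc_n^\dagger c_{n+1}+\eta\,c_n^\dagger c_{n+1}^\dagger+\text{h.c.}\right)+h\sum_nc_n^\dagger c_n ,\tag{1}
$$

with $J,\eta\ge0$. We write $c_n=(\chi_{2n}+i\chi_{2n+1})/2$ in terms of Majorana operators and define the bond quasiparticles $d_n=(\chi_{2n+1}+i\chi_{2n+2})/2$. The jump operators are

$$
L_n=\sqrt{2\gamma_n}\,c_n,\qquad L_n'=\sqrt{2\gamma'}\,d_n ,\tag{2}
$$

where $\gamma_n=\gamma_e$ on even sites and $\gamma_n=\gamma_o$ on odd sites. The *uniform chain* of Ref. [14], studied there with open ends, has $\gamma_e=\gamma_o=\gamma$ and $\gamma'=0$. We denote the full set of couplings by $\lambda$.

A record $\xi$ lists the channels $\alpha_p$ and times $t_p$ of the clicks. Between clicks the state evolves with $\mathcal H_{\rm eff}=\mathcal H-\frac i2\sum_\alpha L_\alpha^\dagger L_\alpha$. Let $M_\xi(t,s)$ be the resulting propagator, jumps included, and let $\psi_\xi=M_\xi(t,0)\psi_0$. The Born weight is $\|\psi_\xi\|^2d\xi$, where $\int d\xi$ sums over the number and channels of the clicks and integrates over their ordered times. One has $\int d\xi\,M_\xi^\dagger M_\xi=1$. The Born average is denoted by $\mathbb E$.

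The initial state is any pure Gaussian state. Trajectories remain Gaussian, as do states conditioned on only some of the channels [16]. They are described by the real antisymmetric matrix $\Gamma_{jl}=\frac i2\langle[\chi_j,\chi_l]\rangle$, which obeys $\|\Gamma\|\le1$, with $\Gamma\Gamma^T=1$ for pure states.

For an interval $A$ of $\ell$ sites, we use the entropy proxy of Ref. [4],

$$
\mathcal I_A=2\ell-\|\Gamma_A\|_2^2 ,\tag{3}
$$

where $\Gamma_A$ is the block of $\Gamma$ on $A$ and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. It is subadditive in $A$, and in a pure state it equals $\sum_{j\in A,\,l\notin A}\Gamma_{jl}^2$.

A pair of eigenvalues $\pm iy$ of $\Gamma_A$ contributes between $(1-y^2)\ln2$ and $\sqrt{1-y^2}\,\ln2$ to the von Neumann entropy $S$. In a pure state, $\sqrt{1-y^2}$ is a double singular value of the off-diagonal block. Hence

$$
\mathcal I_A\le\frac{2S}{\ln2}\le\min\Big\{\sum_{j\in A,\,l\notin A}|\Gamma_{jl}|,\ \sqrt{2\ell\,\mathcal I_A}\Big\}.\tag{4}
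$$

We are interested in $\overline S=\mathbb ES$. Below, $K$ and $\mu$ are positive constants that may change from line to line. They never depend on $L$, $\ell$, $t$ or the initial state.

## III. Area Law under Quantum Jumps

### A. Uniform losses

**Result 1.** *Suppose that the uniform chain satisfies one of the conditions*

$$
\begin{aligned}
&\text{(a)}\quad \gamma\ge16\eta,\\
&\text{(b)}\quad \gamma^3>4\eta(\gamma+\eta)(\gamma+3J),\\
&\text{(c)}\quad |h|>2J+4\eta(1+\eta/\gamma)\sqrt{\pi(1+4J/\gamma)} .
\end{aligned}\tag{5}
$$

*Then, for all sizes, times and intervals,*

$$
\mathbb E|\Gamma_{jl}|\le K\big(e^{-\mu|j-l|}+e^{-\mu t}\big),\qquad \overline S\le K\big(1+L^2e^{-\mu t}\big).\tag{6}
$$

The area law therefore sets in after a time of at most order $\ln L$. The three conditions cover the three routes to it observed in Ref. [14]: weak pairing, strong loss and large potential. For $\eta=J$, condition (b) holds for $\gamma\ge6.7J$ and any $h$.

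The idea of the proof is that the Born weight cancels the normalization in the first absolute moment of $\Gamma$. This moment then obeys a closed linear inequality.

We insert one fermion operator into a trajectory at time $s$,

$$
u_x(s)=\sigma(s)M_\xi(t,s)\,c_x\,M_\xi(s,0)\psi_0 ,
$$

where $\sigma(s)=\pm1$ is the parity of the number of clicks after $s$. We define $v_x(s)$ in the same way with $c_x^\dagger$.

Between clicks, the $s$-derivative inserts a commutator with $i\mathcal H_{\rm eff}$. Because of $\sigma$, the discontinuity at a click inserts the anticommutator with the jump operator, which is a number. Thus

$$
\begin{aligned}
\dot u&=-Zu-i\Delta v,\qquad \dot v=Zv+q,\\
q_x(s)&=i(\Delta u)_x+\sqrt{2\gamma}\sum_p\pm\,\delta_{x,\alpha_p}\,\delta(s-t_p)\,\psi_{\xi\setminus p}.
\end{aligned}\tag{7}
$$

Here $\xi\setminus p$ is the record with click $p$ deleted. The matrices $Z$ and $\Delta$ have Fourier symbols $z_k=\gamma+i(h-2J\cos k)$ and $-2i\eta\sin k$.

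We integrate $u$ forward from $0$ and $v$ backward from $t$. With $g(\tau)=\Delta(2Z)^{-1}e^{-Z|\tau|}$ and $G(s,r)=g(s-r)-g(s+r)$, this gives

$$
u(s)=e^{-Zs}u(0)-iG(s,t)v(t)+i\int_0^tdr\,G(s,r)q(r).\tag{8}
$$

Now fix a Majorana operator $\chi_j$ on site $x_0$ and set

$$
U_x(s)=\int d\xi\,\big|\langle\psi_\xi|\chi_j|u_x(s)\rangle\big| ,
$$

with $V_x(s)$ defined likewise from $v_x$. The quantity we need is $U_x(t)=\mathbb E|\langle\chi_jc_x\rangle|$. Three facts close the equation.

First, $U,V\le1$, by the Cauchy–Schwarz inequality and $\int d\xi\,M_\xi^\dagger M_\xi=1$.

Second, $\langle\chi_jc_x^\dagger\rangle^*=\{c_x,\chi_j\}-\langle\chi_jc_x\rangle$, so

$$
V_x(t)\le U_x(t)+\delta_{x,x_0}.\tag{9}
$$

Third, deleting a click from the ket amounts to inserting one in the bra. For any $f\ge0$, the change of variables $\xi'=\xi\setminus p$ and the Hermiticity of $\chi_j$ give

$$
\int d\xi\sum_pf(\alpha_p,t_p)\big|\langle\psi_\xi|\chi_j|\psi_{\xi\setminus p}\rangle\big|=\sqrt{2\gamma}\sum_x\int_0^tdr\,f(x,r)\,U_x(r).\tag{10}
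$$

The kernels $e^{-Zs}$ and $g$ decay exponentially in space and time (Appendix A). By the first fact, the terms of Eq. (8) containing $u(0)$, $g(s+t)$ or $g(s+r)$ contribute at most $Ke^{-\gamma s/2}$. Writing $|\cdot|$ for entrywise absolute values, we obtain

$$
U(s)\le Ke^{-\gamma s/2}+|g(t-s)|\big[U(t)+\delta_{x_0}\big]+\int_0^tdr\,|g(s-r)|\,(2\gamma+|\Delta|)\,U(r).\tag{11}
$$

Suppose that the row sums of $|g(\tau)|$ are bounded by $\bar g(\tau)$ for $\tau\geq0$, with $e^{\gamma\tau}\bar g(\tau)$ nondecreasing. Then $\bar g(t-s)\le\gamma\int_{t-s}^\infty\bar g$, so the boundary term weighs less than the missing range $r>t$ of the integral. The total weight multiplying $U$ in Eq. (11) is therefore at most

$$
\kappa=4(\gamma+\eta)\int_0^\infty d\tau\,\bar g(\tau).\tag{12}
$$

Appendix A shows that each condition in Eq. (5) gives $\kappa<1$.

Finally, let $W_x(s)=e^{-\mu|x-x_0|}+e^{-\mu s}$, which obeys $W_y(r)\le e^{\mu(|x-y|+|s-r|)}W_x(s)$. Since $g$ decays exponentially, this extra factor raises the total weight only by $O(\mu)$. The finite number $\Theta=\sup U/W$ thus satisfies $\Theta\le K+[\kappa+O(\mu)]\Theta$. For small $\mu$, it is bounded uniformly in $L$ and $t$. Together with Eqs. (9) and (4), this proves Result 1.

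### B. Stability of dark states

The same argument works around other reference states. Let $e_x$ be canonical fermion modes, each supported within one site of $x$, and let $\Gamma^0$ describe their vacuum. Suppose that at some reference couplings:

- $\mathcal H$ conserves $\sum_xe_x^\dagger e_x$;
- the jump operators contain only the annihilators $e_x$;
- $i[\mathcal H_{\rm eff},e]=-Z_0e$, where $Z_0$ consists of identical local blocks whose eigenvalues have positive real part.

If the coefficients of $\mathcal H$ and of the jump operators are changed by at most a small $\epsilon$, then

$$
\mathbb E|\Gamma_{jl}-\Gamma^0_{jl}|\le K\big(\epsilon\,e^{-\mu|j-l|}+e^{-\mu t}\big).\tag{13}
$$

To see this, define $u$ and $v$ with $e_x$ and $e_x^\dagger$. Between clicks, $\dot u=-Z_0u$ and $\dot v=Z_0^Tv$, up to finite-range linear terms of order $\epsilon$. A click contributes $\pm\{e_x,L_\alpha\}\psi_{\xi\setminus p}$ to $u$, with a coefficient $O(\epsilon)$. It contributes the analogous term to $v$ with a coefficient $O(1)$. On the right of Eq. (10), $U$ is replaced by a local combination of $U$ and $\epsilon V$.

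Take $W=e^{-\mu|x-x_0|}+\epsilon^{-1}e^{-\mu s}$, with $\mu$ below the decay rate of $e^{-Z_0s}$. Integrating $u$ forward and $v$ backward shows that the suprema of $U/W$ and $V/W$ obey

$$
\Theta_U\le K\epsilon(1+\Theta_U+\Theta_V),\qquad\Theta_V\le K(1+\Theta_U+\epsilon\Theta_V).
$$

Hence $\Theta_U=O(\epsilon)$. Each entry of $\Gamma-\Gamma^0$ is a local combination of the $\langle\chi_je_x\rangle$ and their conjugates, which proves Eq. (13).

Choose $e_x=c_x$, take $\mathcal H=0$ as the reference, and measure time in units of $1/\gamma$. This gives an area law for $\gamma_e=\gamma_o=\gamma\gg J,\eta,|h|,\gamma'$. This case does not use periodicity, so it also covers open chains.

## IV. Steady State in the Thermodynamic Limit

To discuss transitions we need control outside these regions as well.

**Result 2.** *Let $\gamma_e,\gamma_o>0$, with the other couplings arbitrary.*

*(i) There is no volume law: $\overline S/\ell\to0$ as $\ell,t\to\infty$, uniformly in $L>\ell$ and in the initial state.*

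*(ii) For every $\epsilon>0$ there are $R,\tau<\infty$ with the following property. Row $j$ of $\Gamma(t)$ has an estimator $\hat\Gamma_{jl}$ that depends only on the clicks within distance $R$ of $j$ during $[t-\tau,t]$, vanishes for $|j-l|>R$, and obeys*

$$
\limsup_{L,t\to\infty}\ \mathbb E\sum_l(\Gamma_{jl}-\hat\Gamma_{jl})^2\le\epsilon .\tag{14}
$$

*(iii) As $L,t\to\infty$ in any order, the distribution of every finite block of $\Gamma$ converges. The limit $\mathbb P_\lambda$ is independent of the initial state and weakly continuous in $\lambda$. It is invariant and mixing under translations by two sites, and $\Gamma\Gamma^T=1$ almost surely.*

The proof is in Appendices B–D and rests on a balance between bulk and boundary. Over a short time, the ends of an interval raise $\mathcal I_A$ by at most $O(\ln\ell)$. If $\mathcal I_A$ were extensive, bursts of nearby clicks in the bulk would lower it by at least order $\sqrt\ell$. An interval is therefore almost purified by its own record, which gives (ii) and then (iii).

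Steady-state quantities below refer to $\mathbb P_\lambda$. By (iii), $\overline S(\ell)$ is continuous in $\lambda$ at each fixed $\ell$, so any singularity must come from long distances.

## V. Measurement-Induced Entanglement Transitions

### A. An index for area-law trajectories

We define

$$
C(r)=\frac14\sum_{j=0}^3\mathbb E\,\Gamma_{j,j+r}^2,\qquad F(\lambda)=\sum_{r\ge1}r\,C(r).\tag{15}
$$

Let $X=(\Gamma_{jl})_{j\ge0>l}$ be the block connecting the two half-chains. Then $F$ is the mean of $\|X\|_2^2$, averaged over the four positions of the cut in a unit cell, so it measures the half-chain entanglement.

Moving the cut by one Majorana operator changes $\|X\|_2^2$ by at most one. The lower bound in Eq. (4) and monotone convergence then give

$$
F=\infty\quad\Longrightarrow\quad\lim_{\ell\to\infty}\overline S(\ell)=\infty .\tag{16}
$$

Suppose instead that $F<\infty$, so that $X$ is almost surely Hilbert–Schmidt. With singular values $s_1\ge s_2\ge\dots$, set

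$$
\nu(X)=s_1^2-s_2^2+s_3^2-\dots\tag{17}
$$

This quantity has three properties.

*It is quantized.* The block $\Gamma_+$ on $j,l\ge0$ obeys $\Gamma_+\Gamma_+^T=1-XX^T$ and commutes with $XX^T$. On an eigenspace with $0<s<1$ it is antisymmetric and invertible, so that eigenspace has even dimension. These terms cancel in Eq. (17), leaving $\nu=\dim\ker\Gamma_+\bmod2$.

*It is not random.* The parity of the kernel of a real antisymmetric Fredholm operator is unchanged by compact antisymmetric perturbations [17]. Setting the first row and column of $\Gamma_+$ to zero is such a perturbation. It produces the block for the next cut together with one extra zero mode. Therefore

$$
\nu\to1-\nu\quad\text{when the cut moves by one Majorana operator.}\tag{18}
$$

In particular, $\nu$ is invariant under two-site translations. By mixing, it equals a constant $\nu(\lambda)\in\{0,1\}$ almost surely.

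*It is constant along any compact path on which $F$ is finite and continuous.* Let $X_R$ be the $R\times R$ corner of $X$ next to the cut. Lidskii's inequality gives

$$
|\nu(X)-\nu(X_R)|\le\|XX^T-X_RX_R^T\|_1\le2\|X\|_2\|X-X_R\|_2 ,
$$

and hence

$$
|\nu(\lambda)-\mathbb E\,\nu(X_R)|\le8\Big[F\sum_{r>R}rC(r)\Big]^{1/2}.\tag{19}
$$

By Result 2, each $C(r)$ and $\mathbb E\nu(X_R)$ is continuous in $\lambda$. By Dini's theorem, the right side of Eq. (19) tends to zero uniformly on the path. Thus $\nu(\lambda)$ is continuous, and so it is constant.

Throughout the region of Result 1 we have $\nu=0$. Indeed, lowering $\eta$ only reduces the kernel in Eq. (11), so Eq. (6) holds uniformly down to $\eta=0$, where the steady state is the vacuum.

### B. Role of staggered losses

We first keep $\gamma'=0$, so that every jump removes one particle from one site.

**Result 3.** *Fix $J,\gamma_e>0$. If $\gamma_o>0$, $|h|$ and $|\eta-J|$ are small enough, the chain obeys the area law (6) with $\nu=1$. Every continuous path with positive loss rates from this region to that of Result 1 contains a point $\lambda_c$ where $F$ is infinite or discontinuous. In every neighborhood of $\lambda_c$ on the path,*

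$$
\sup_\lambda\sum_rr^{1+a}C(r)=\infty\qquad\text{for all }a>0 .\tag{20}
$$

To prove this, set $\eta=J$ and $h=0$. For even $n$, define $f_n=(\chi_{2n+2}+i\chi_{2n-1})/2$, a mode shared by the two neighboring odd sites. Then

$$
\mathcal H=J\sum_ni\chi_{2n+1}\chi_{2n+2}=-2J\sum_{n\ \rm even}\big(c_n^\dagger f_n+\text{h.c.}\big).\tag{21}
$$

At $\gamma_o=0$, the modes $(c_n,f_n)$ with even $n$ satisfy the assumptions of Sec. III B. The eigenvalues of $Z_0$ solve $z^2-\gamma_ez+4J^2=0$ and have positive real part. Equation (13) therefore holds with $\epsilon=O(\sqrt{\gamma_o}+|h|+|\eta-J|)$, which gives the area law.

In the vacuum of these modes, exactly one Majorana pair, $(\chi_{-1},\chi_2)$, crosses the cut. Hence $\nu(X^0)=1$. Since $\mathbb E\|X-X^0\|_2^2=O(\epsilon)$, Lidskii's inequality and quantization give $\nu(\lambda)=1$ for small $\epsilon$.

The index thus differs at the two ends of the path, so $F$ cannot be finite and continuous along all of it. If the sum in Eq. (20) were bounded near $\lambda_c$, the series for $F$ would converge uniformly there, and $F$ would be finite and continuous. This proves Result 3.

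For example, take $\eta=J$, $h=0$ and $\gamma_e=7J$, and lower $\gamma_o$ from $7J$. A transition occurs at a strictly positive $\gamma_o$. It is continuous, in the sense that no local trajectory average jumps, while the correlation length $[\sum_rr^2C(r)]^{1/2}$ is unbounded near it.

### C. Role of quasiparticle losses

With the second jump operator, we can locate a critical point exactly and show that the area law fails there.

**Result 4.** *Let $\eta=J$, $h=2J$ and $\gamma_e=\gamma_o=\gamma$, and fix any $J\ge0$ and $\gamma'>0$. For large $\gamma$, the chain obeys the area law (6). At $\gamma=\gamma'$,*

$$
\sum_rrC(r)=\infty,\qquad\overline S(\ell)\to\infty,\qquad\overline S(\ell)/\ell\to0 .\tag{22}
$$

The area law was shown in Sec. III B. For these couplings, $\mathcal H=J\sum_ji\chi_j\chi_{j+1}$ up to a constant. At $\gamma=\gamma'$, the shift $\chi_j\to\chi_{j+1}$ preserves $\mathcal H$ and permutes the jump operators. Because $\mathbb P_\lambda$ does not depend on the initial state, it is invariant under this shift.

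If $F$ were finite, Eq. (18) would force $\nu(\lambda)=1-\nu(\lambda)$, which is impossible. Thus $F=\infty$, and Eq. (22) follows from Eq. (16) and Result 2(i).

The lower bound in Eq. (4) contains every fixed corner $X_R$ once $\ell$ and $L-\ell$ are large. The entropy therefore also diverges for the cut $\ell=L/4$ used in Ref. [14], as $L,t\to\infty$. Moreover, $C(r)$ cannot be $O(r^{-2-a})$ for any $a>0$. The borderline decay $r^{-2}$ is the one that corresponds to logarithmic entanglement.

## VI. Discussion

The transitions of Sec. V belong to the trajectories alone. The average state has a two-point function that relaxes at a rate of at least $2\min_n\gamma_n$ for all couplings (Appendix D).

Relative to Ref. [14], Result 1 turns the area-law side of the numerical phase diagram into a theorem in an explicit region. Our thresholds are sufficient, and we do not expect them to be sharp. At $\eta=J$ and $h=0$ we need $\gamma\ge6.7J$, whereas the no-click transition lies at $2J$ [15].

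We have not proved that a transition occurs along the uniform line, nor that the entropy is logarithmic anywhere. At weak uniform loss, we show only that it is subextensive. Field theory for density monitoring suggests that the finer behavior depends on the symmetry class [6,9].

The dark state behind Result 3 is that of the dissipative wire of Diehl *et al.* [18], produced here by onsite losses. Heuristically, for $\gamma_e\gg J$ one can eliminate the even sites and obtain the model of Sec. V C without a Hamiltonian, with $\gamma'=4J^2/\gamma_e$. This suggests a critical line near $\gamma_e\gamma_o=4J^2$, an estimate that none of our proofs uses.

Nahum and Skinner [11] proposed on heuristic grounds that statistical Majorana translation symmetry forbids an area law in general monitored dynamics. Result 4 proves this for our chain. Related Lieb–Schultz–Mattis constraints are discussed in Refs. [19,20]. The main additional step is Result 2, which excludes a steady state that mixes two dimerized area-law ensembles.

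Several of our tools adapt known ideas:

- Equation (11) is modeled on moment methods for Anderson localization [21].
- The index is Kitaev's invariant [22] in half-chain form. Deducing delocalization from a change of index follows work on the quantum Hall effect [23].
- Purification martingales and record-based estimators were developed for finite systems [24,25].
- Entropy balances similar to that of Appendix C appear in Refs. [4,26].
- Testing an estimator through a linear observable follows Ref. [27].

## VII. Conclusions

We have proved that the Kitaev chain with monitored losses has an area-law phase, no volume-law phase, and a unique steady state of trajectories in the thermodynamic limit. Staggering the losses produces a continuous transition to a topological area-law phase. Adding quasiparticle losses produces a transition from bounded to unbounded entanglement entropy.

Two questions follow naturally. One is the growth rate in Eq. (22), for which our argument would need useful bounds on the scales $R$ and $\tau$ of Result 2. The other is whether the uniform chain has an extended phase with $F=\infty$. Equation (10) does not rely on Gaussianity, so it may also be useful for interacting chains.

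## Appendix A: Bounds on the Pair Kernel

The kernels on the ring are periodizations of those on $\mathbb Z$, so it suffices to bound the latter. Shifting $k\to k\pm i\mu_0$, with $2J\sinh\mu_0\le\gamma/2$, bounds the entries of $e^{-Z\tau}$ and $g(\tau)$ at distance $x$ by $Ke^{-\mu_0|x|-\gamma\tau/2}$.

The kernel $g_x$ is odd in $x$. Carlson's inequality [28] states that $(\sum_{n\ge1}a_n)^4\le\pi^2\sum a_n^2\sum n^2a_n^2$ for $a_n\ge0$. With Parseval's identity, it gives

$$
\Big(\sum_x|g_x(\tau)|\Big)^2\le2\pi\eta^2e^{-2\gamma\tau}\Big\|\frac{\sin k}{z}\Big\|\left(\Big\|\frac{\cos k}{z}\Big\|+\Big\|\frac{2J\sin^2k\,(1+\tau z)}{z^2}\Big\|\right),\tag{A1}
$$

with norms in $L^2(dk/2\pi)$.

*Condition (a).* The first two norms are at most $1/(\sqrt2\gamma)$. For the product of the first and third norms, we change variables to $\varepsilon=h-2J\cos k$, using

$$
\int\frac{dk}{2\pi}|\sin k|\,\phi(\varepsilon_k)\le\frac1{2\pi J}\int_{-\infty}^\infty\phi(\varepsilon)\,d\varepsilon\qquad(\phi\ge0).
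$$

Their squares are then at most $1/(2J\gamma)$ and $J\gamma^{-3}(1+2\gamma\tau+2\gamma^2\tau^2)$. The factor $J$ cancels in the product, and we may take

$$
\bar g=\frac\eta\gamma e^{-\gamma\tau}\sqrt{\pi(1+\sqrt2+2\gamma\tau)} .
$$

Jensen's inequality gives

$$
\kappa\le4\sqrt{\pi(3+\sqrt2)}\,\frac\eta\gamma\Big(1+\frac\eta\gamma\Big)\le15\frac\eta\gamma\Big(1+\frac\eta\gamma\Big).
$$

This is at most $255/256$ when $\gamma\ge16\eta$.

*Condition (b).* Write $g(\tau)=\frac12\int_\tau^\infty\Delta e^{-Zs}ds$. The entries of the integrand have modulus $\eta e^{-\gamma s}a_{|x|}$, with $a_0=0$. Parseval's identity gives $\sum_{n\ge1}a_n^2=1$ and $\sum_{n\ge1}(n^2-1)a_n^2=3J^2s^2$.

Since $\sum_{n\ge2}(n^2-1)^{-1}=3/4$, the Cauchy–Schwarz inequality yields $\sum_{n\ge1}a_n\le1+\frac32Js$. Hence we may take

$$
\bar g=\frac\eta\gamma e^{-\gamma\tau}\Big[1+\tfrac32J(\tau+\gamma^{-1})\Big],\qquad\kappa=\frac{4\eta(\gamma+\eta)(\gamma+3J)}{\gamma^3}.
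$$

*Condition (c).* We have $|z_k|\ge z_*=\max(\gamma,|h|-2J)$. Equation (A1) allows

$$
\bar g=\frac\eta{z_*}e^{-\gamma\tau}\sqrt{\pi\,[1+2J(\tau+\gamma^{-1})]},\qquad\kappa\le\frac{4\eta(1+\eta/\gamma)}{z_*}\sqrt{\pi(1+4J/\gamma)} .
$$

## Appendix B: Locality of the Monitored Dynamics

In Appendices B and C, a *chain* is a ring or an open segment, which retains the Hamiltonian terms and jumps supported in it. Initial states are Gaussian but may be mixed. Constants may depend on the fixed duration $\tau$.

### 1. Light cone

Let $Y$ be an interval or a union of two intervals. Let $O(\xi)$ be an even operator on $Y$, of norm at most one, that depends on the clicks during $[0,\tau]$ of the jumps supported in $Y$. Its mean at time $\tau$ is the initial expectation of

$$
O^H=\int d\xi\,M_\xi^\dagger O(\xi)M_\xi .
$$

Define $O^H_b$ by keeping only the terms supported within distance $b$ of $Y$. Then

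$$
\|O^H-O^H_b\|\le2(K\tau)^b/b!\,.\tag{B1}
$$

This is the dissipative Lieb–Robinson argument [29] with the record included. Let $O_b(s)$ be the observable evolved backward for a time $s$, regarded as a function of the earlier clicks. The evolution contracts the supremum norm.

Enlarging the truncation beyond $b$ adds only a bounded number of terms that act on $O_b$. These terms annihilate $O_{b-1}$, which is even and has disjoint support. Duhamel's formula gives, for any $b'>b$,

$$
\|O_{b'}(s)-O_b(s)\|\le K\int_0^sdr\,\|O_b(r)-O_{b-1}(r)\| .
$$

Iteration proves Eq. (B1).

### 2. Purification identity

Purify a fully monitored system with a static Gaussian reference $\mathcal R$. Along each trajectory, the proxy $\mathcal I$ of the system equals that of $\mathcal R$. Even operators on $\mathcal R$ commute with $M_\xi$, so $\mathbb E\Gamma_{\mathcal R}$ is constant in time. Hence

$$
\mathcal I(0)-\mathbb E\,\mathcal I(\tau)=\mathbb E\|\Gamma_{\mathcal R}(\tau)-\Gamma_{\mathcal R}(0)\|_2^2\ge0 .\tag{B2}
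$$

### 3. Isolating an interval

Let $A$ have $\ell$ sites and set $b=\lceil(\ln\ell)/100\rceil$. The right side of Eq. (B1) then decays faster than any power of $\ell$, which we write as $O(\ell^{-\infty})$. Let $A'$ be $A$ with $b$ sites removed at each end.

Evolve $A$ as an isolated chain, starting from its reduced state purified by $\mathcal R$. Denote the covariance on $A\cup\mathcal R$ by $\Gamma^{\rm iso}$ and the proxy of $A$ by $\mathcal I^{\rm iso}$. Let $\tilde\Gamma$ be the covariance on $A\cup\mathcal R$ conditioned only on the jumps in $A'$.

The generator of $\tilde\Gamma$ has two parts. The monitored part cannot increase the mean of $\operatorname{tr}(1+\tilde\Gamma^2)$, by Eq. (B2) with a second reference. Each of the $O(b)$ unread channels adds to $d\tilde\Gamma/dt$ a matrix of bounded rank and norm. Since $\tilde\Gamma$ is a conditional expectation of the pure $\Gamma^{\rm iso}$,

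$$
\mathbb E\|\Gamma^{\rm iso}-\tilde\Gamma\|_2^2=\mathbb E\operatorname{tr}(1+\tilde\Gamma^2)\le Kb .
$$

Let $\hat\Gamma$ be the block of $\tilde\Gamma(\tau)$ on $A'$. Deleting the rows and columns of $A\setminus A'$ lowers the squared norm by at most $8b$, so

$$
2\ell-\mathbb E_{\rm iso}\|\hat\Gamma\|_2^2\le\mathbb E\,\mathcal I^{\rm iso}(\tau)+Kb .\tag{B3}
$$

Now evaluate the same function $\hat\Gamma$ on the record of the full chain. The observable $\sum_l(2\hat\Gamma_{jl}\,i\chi_j\chi_l-\hat\Gamma_{jl}^2)$ has norm at most three. Applying Eq. (B1) to it gives, for $j\in A'$,

$$
\mathbb E\sum_{l\in A'}\big[\Gamma_{jl}^2-(\Gamma_{jl}-\hat\Gamma_{jl})^2\big]=\mathbb E_{\rm iso}\sum_l\hat\Gamma_{jl}^2+O(\ell^{-\infty}).\tag{B4}
$$

Summing over $j$ and using Eq. (B3), we find

$$
\mathbb E\,\mathcal I_A(\tau)\le\mathbb E\,\mathcal I^{\rm iso}(\tau)+Kb .\tag{B5}
$$

## Appendix C: Absence of a Volume Law

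Divide an isolated chain $A$ into windows $\omega$ of $w$ sites. We first show that, for a time step $0<\delta\le1$,

$$
\mathcal I_A-\mathbb E\,\mathcal I^{\rm iso}(\delta)\ge c\,\ell^{-3/2}\Big[2\mathcal I_A-\sum_\omega\mathcal I_\omega-K_w\delta\ell\Big]_+^2 .\tag{C1}
$$

Quantities without a time argument refer to the initial state, and $[y]_+=\max(y,0)$. The constant $c>0$ depends on $w$ and $\delta$, while $K_w$ is independent of $\delta$.

### 1. Information in the occupations

For an even Hermitian operator $O$ on $A$, let $T(O)$ be the antisymmetric matrix of connected correlations between $O$ and the bilinears $i\chi_r\chi_{r'}$ of $\mathcal R$. It satisfies $\|T(O)\|\le2\|O\|$. If $O$ is supported in one window, Wick's theorem shows that $T(O)$ has rank at most $2w$.

Imagine measuring all occupations in $\omega$, with projectors $\Pi_{\mathbf n}$ and probabilities $p_{\mathbf n}$. The reference covariance changes by $\delta\Gamma_{\mathbf n}=T(\Pi_{\mathbf n})/p_{\mathbf n}$, whose norm is at most two.

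Afterwards, $\mathcal R$ and $B=A\setminus\omega$ share a pure Gaussian state, so their proxies are equal. The mean proxy of $B$ has not increased, by convexity of $\|\Gamma_B\|_2^2$. Hence

$$
4w\sum_{\mathbf n}\|T(\Pi_{\mathbf n})\|\ge\sum_{\mathbf n}p_{\mathbf n}\|\delta\Gamma_{\mathbf n}\|_2^2\ge\mathcal I_A-\mathcal I_B=2\|\Gamma_{\omega\mathcal R}\|_2^2-\mathcal I_\omega .
$$

Each $\Pi_{\mathbf n}$ is a signed sum of distinct products $n_D=\prod_{x\in D}c_x^\dagger c_x$ with $D\subset\omega$. Summing over the windows gives

$$
4w\,2^w\sum_\omega\sum_{D\subset\omega}\|T(n_D)\|\ge2\mathcal I_A-\sum_\omega\mathcal I_\omega .\tag{C2}
$$

### 2. Reading the occupations from clicks

Define the random variable

$$
\Phi_D=\prod_{x\in D}\frac{\mathbf 1\{L_x\text{ clicks during }[0,\delta]\}}{2\gamma_x\delta}.
$$

It is $O(\delta^{-w})$, so by Eq. (B1), truncating its Heisenberg operator at distance $w+1$ costs $O(\delta)$. In the truncated system, the leading term of the Dyson series has one click at each site of $D$. Therefore $\|\Phi_D^H-n_D\|\le K_w\delta$. In addition,

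$$
T(\Phi_D^H)=\mathbb E\big[\Phi_D\,\big(\Gamma_{\mathcal R}(\delta)-\Gamma_{\mathcal R}(0)\big)\big].
$$

Let $\Lambda$ be the norm of the covariance matrix of all the $\Phi_D$. Bessel's inequality, applied to each entry of $\Gamma_{\mathcal R}$, and Eq. (B2) give

$$
\sum_{\omega,D}\|T(\Phi_D^H)\|_2^2\le\Lambda\,\big[\mathcal I_A-\mathbb E\,\mathcal I^{\rm iso}(\delta)\big].\tag{C3}
$$

### 3. Bound on the covariance

Let $O$ and $O'$ be even operators of norm at most one, on disjoint sets $Y$ and $Y'$ of at most $k$ sites each. In any Gaussian state,

$$
|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le2\cdot16^k\,\|\Gamma_{YY'}\|_2^2 .\tag{C4}
$$

To prove this for two Majorana monomials, multiply the cross block in their Pfaffian by a complex number $\zeta$. The result is even in $\zeta$ and bounded by $4^k$ for $|\zeta|\le1/\|\Gamma_{YY'}\|$. The Schwarz lemma bounds its change between $\zeta=0$ and $\zeta=1$ by $2\cdot4^k\|\Gamma_{YY'}\|^2$. The monomial coefficients of each operator have absolute sum at most $2^k$, which proves Eq. (C4).

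Take two windows whose $b$-neighborhoods $Y,Y'$ are disjoint and not adjacent, with $b$ as in Appendix B. The truncated evolution factorizes between them. By Eqs. (B1) and (C4), the covariance of their variables is at most

$$
K\,16^{2b}\|\Gamma_{YY'}\|_2^2+O(\ell^{-\infty}),
$$

where $K$ now depends on $w$ and $\delta$. Every row of $\Gamma$ has norm at most one, so $\sum_{Y'}\|\Gamma_{YY'}\|_2^2=O(b^2)$. The $O(b)$ nearer windows contribute $O(b)$. Bounding the norm by row sums gives $\Lambda\le Kb^216^{2b}\le K\sqrt\ell$.

The sum in Eq. (C2) has $O(\ell)$ terms. Replacing $n_D$ by $\Phi_D^H$, and then using the Cauchy–Schwarz inequality and Eq. (C3), proves Eq. (C1).

### 4. Iteration over scales

Call $m>0$ *attainable* if there are $w$ and $\tau$ such that $\mathbb E\mathcal I_\omega(t)\le mw$ for all $t\ge\tau$. This must hold for every interval of $w$ sites, every chain and every Gaussian initial state. Trivially, $m=2$ is attainable.

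Suppose that $m$ is attainable. Choose $\delta$ with $K_w\delta\le m/4$, and let $A$ have a length $\ell$ that is a large multiple of $w$. Apply Eqs. (B5) and (C1) to the conditional state at time $t\ge\tau$, and average using Jensen's inequality. For $y(t)=\mathbb E\mathcal I_A(t)$, this gives

$$
y(t+\delta)\le y(t)+K\ln\ell-c\,\ell^{-3/2}\big[2y(t)-\tfrac54m\ell\big]_+^2 .\tag{C5}
$$

For large $\ell$, a step lowers $y$ by at least a constant times $\sqrt\ell$ whenever $y\ge\frac23m\ell$. Otherwise it raises $y$ by less than $m\ell/12$. Since $y\le2\ell$, we have $y\le\frac34m\ell$ at all times beyond a bound that is independent of the chain and the initial state.

Thus $3m/4$ is attainable, and so is every $m>0$. Subadditivity gives $\mathbb E\mathcal I_A\le m\ell+2w$ for arbitrary $\ell$. Equation (4) then proves Result 2(i).

## Appendix D: Average State and Thermodynamic Limit

The average state is Gaussian, and its covariance obeys [16]

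$$
\frac{d\overline\Gamma}{dt}=-\mathsf D\overline\Gamma-\overline\Gamma\mathsf D^T+\mathsf N .
$$

The matrices $\mathsf D$ and $\mathsf N$ have finite range and are linear in the couplings, with $\mathsf D+\mathsf D^T\ge2\min_n\gamma_n$. As $L,t\to\infty$, the entries of $\overline\Gamma$ therefore converge to those of $\int_0^\infty e^{-\mathsf Ds}\mathsf Ne^{-\mathsf D^Ts}ds$. The convergence is uniform in the initial state and locally uniform in $\lambda$. The limiting entries are continuous in $\lambda$ and vanish at large separation.

Fix $\lambda_0$, and let "the limit" mean $L,t\to\infty$ and $\lambda\to\lambda_0$ jointly. Consider a bounded function of the clicks in a fixed region during $[t-\tau,t]$. By Eq. (B1), its mean is approximated arbitrarily well by the expectation of a local operator in the average state at time $t-\tau$. That operator is continuous in $\lambda$ by Duhamel's formula.

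The mean of such a function therefore converges in the limit. By Eq. (C4), the limiting means of two such functions factorize as their separation grows.

We now construct the estimator. Given $m>0$, take $w$ and $\tau$ from Appendix C, and let $\ell$ be a large multiple of $w$. Build $\hat\Gamma$ as in Appendix B, using the couplings $\lambda_0$ and the limiting average state on $A$. Set it to zero outside $A'$ and on records of zero weight. Equation (B3) gives

$$
\sum_{j\in A'}\Big(1-\mathbb E_{\rm iso}\sum_l\hat\Gamma_{jl}^2\Big)\le m\ell+Kb .
$$

The terms are nonnegative, and $A'$ contains $\ell/2-O(b)$ two-site cells. For large $\ell$, some cell has all four of its terms below $3m$. We translate the estimators for these four rows to every other cell.

The left side of Eq. (B4) is the mean of a linear observable, so it depends on the past only through the average state at time $t-\tau$. Using $\sum_l\Gamma_{jl}^2=1$, we obtain in the limit

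$$
\limsup\ \mathbb E\sum_l(\Gamma_{jl}-\hat\Gamma_{jl})^2\le3m+O(\ell^{-\infty})\le4m .\tag{D1}
$$

This proves Result 2(ii).

By Eq. (D1), any Lipschitz function of finitely many entries of $\Gamma$ is within $O(\sqrt m)$, in mean, of a function of a finite window of clicks. Since $m$ is arbitrary, its mean converges in the limit. This gives the existence of $\mathbb P_\lambda$, its continuity, and its independence of the initial state, hence also its translation invariance. The factorization above gives mixing.

Finally, the estimators have finite range, so Eq. (D1) prevents the weight of a row from escaping to infinity. Under $\mathbb P_\lambda$, every row therefore has norm one almost surely. The operator $1-\Gamma\Gamma^T$ is positive with zero diagonal, so it vanishes. This completes Result 2(iii).
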